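\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}

\title{On 3-plat 2-knots and a characterization of ribbon surface-links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every 2-knot is the plat closure of a 2-dimensional braid, and it is called $n$-plat when $2n$ sheets suffice.
Yasuda classified the 2-plat 2-knots, all of which are ribbon.

We characterize ribbon surface-links by their plat forms.
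A surface-link is ribbon if and only if it is the plat closure of a 2-dimensional braid whose branch points can be gathered into four fibers, with a single sign in each fiber.
Consequently, every 3-plat 2-knot is ribbon, while some 4-plat 2-knots are not.
We also classify the 2-dimensional braids with four branch points, in every degree, and we prove Yasuda's conjecture that no non-trivial 2-plat 2-knot is fibered.
The main argument is a Markov-type descent on a flat surface.
\end{abstract}

\maketitle

\section{Introduction}

Capping each end of a classical $2n$-braid with $n$ arcs produces a link, its \textit{plat closure}.
The knots obtained for $n=2$ are the 2-bridge knots, which Schubert classified \cite{Schubert}.

Yasuda \cite{Y21} carried this construction up one dimension.
A 2-dimensional $2n$-braid $S$ is a surface in a bidisk, and closing it with $n$ annuli gives a surface-link $\tilde S$ in $\R^4$, again called the plat closure.
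As in \cite{Y25}, the surface-links obtained in this way are called \textit{$n$-plat}; the least possible $n$ is the genuine plat index of \cite{Y21}.
Every orientable surface-link is $n$-plat for some $n$.
The oriented 2-plat 2-knots are classified in \cite{Y25} by a fraction $q/p$ modulo $1$, with $p$ odd.

That classification starts from the fact that 2-plat 2-knots are \textit{ribbon}, that is, they are obtained from a trivial 2-link by surgery along 1-handles.
The reason is formal.
A 2-dimensional braid is encoded by its \textit{braid system} $(b_1,\dots,b_r)$, which has one half twist for each branch point and satisfies $b_1\cdots b_r=1$.
For a 2-plat 2-knot we have $r=2$, so $b_2=b_1^{-1}$.
For a 3-plat 2-knot we have $r=4$, and the equation $b_1b_2b_3b_4=1$ has no visible symmetry.

Our purpose is to solve this equation, together with a more general one that allows arbitrarily many branch points.
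The solution identifies the ribbon surface-links among all plat closures.
We work in the smooth category, and surface-links may be non-orientable.

\subsection{Main results}
Each entry of a braid system is a positive or negative half twist along an arc in a marked disk.
A \textit{block} is a tuple of half twists of the same sign along pairwise disjoint arcs, where disjoint arcs are not allowed to share endpoints.
The \textit{depth} of a 2-dimensional braid is the least $d$ such that one of its braid systems is a concatenation of $d$ blocks.
Geometrically, the branch points can then be gathered into $d$ fibers, with a single sign in each fiber.
The depth is at most the number of branch points, and it can be much smaller.

\begin{theorem}\label{thm:char}
A surface-link is ribbon if and only if it is equivalent to the plat closure of a 2-dimensional braid of depth at most four.
\end{theorem}

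The ``if'' part already holds before taking the closure.
A 2-dimensional braid is called \textit{ribbon} if it has a braid system of the form $(g_1,g_1^{-1},\dots,g_k,g_k^{-1})$.

\begin{theorem}\label{thm:depth}
Every 2-dimensional braid of depth at most four is ribbon.
In particular, every 2-dimensional braid with at most four branch points is ribbon, whatever its degree.
\end{theorem}

Earlier criteria for a 2-dimensional braid to be ribbon restrict its degree or its chart:
\begin{itemize}
\item Kamada \cite{K92} proved that every 2-dimensional braid of degree three is ribbon.
\item Nagase and Shima \cite{NS10,NS12} proved the same for charts with at most one crossing, and for charts with two crossings whose closures are unions of spheres.
\end{itemize}
Theorem~\ref{thm:depth} needs no bound on the degree, on the crossings, or on the white vertices.
It gives the following normal form for 3-plat 2-knots.
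Here $w\subset D_1^2$ is the union of the standard segments used to form the plat closure in $D_1^2\times D_2^2$.

\begin{theorem}\label{thm:3plat}
Every $n$-plat surface-link $F$ with $\chi(F)\geq 2n-4$ is ribbon.
In particular, every 3-plat 2-knot is a ribbon 2-knot of 2-fusion.
It is obtained from the trivial 3-component 2-link $\partial(w\times D^2_2)$ by surgery along two 1-handles with cores $a_1\times\{y_1\}$ and $a_2\times\{y_2\}$, where $a_1,a_2$ are simple arcs in the disk with six marked points.
\end{theorem}

\begin{proof}
A 2-dimensional $2n$-braid with plat closure $F$ has $2n-\chi(F)\leq 4$ branch points.
Apply Theorem~\ref{thm:depth} and Lemma~\ref{lem:handles}.
For a 3-plat 2-knot there are exactly four branch points, and hence two 1-handles.
\end{proof}

The number three in this statement cannot be improved.

\begin{corollary}\label{cor:twist}
For $k\geq 2$, the $k$-twist spin of a non-trivial 1-knot is not 3-plat.
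The 2-twist-spun trefoil has genuine plat index exactly four.
Thus four is the least genuine plat index of a non-ribbon 2-knot.
\end{corollary}

\begin{proof}
These twist spins are not ribbon \cite{Cochran}, so by Theorem~\ref{thm:3plat} they are not $n$-plat for any $n\leq 3$.
The 2-twist-spun trefoil is the closure of a 2-dimensional 4-braid \cite{K92}.
The closure of a 2-dimensional $n$-braid is $n$-plat \cite{Y21}: add $n$ trivial sheets and join them to the old ones by nested annuli.
\end{proof}

Next, we turn to the classification of the braids themselves.
The \textit{monodromy group} $G(S)\subset B_n$ of a 2-dimensional $n$-braid $S$ is the subgroup generated by a braid system of $S$.

\begin{theorem}\label{thm:class}
Let $S$ and $S'$ be 2-dimensional $n$-braids with four branch points.
Then $S$ and $S'$ are equivalent if and only if $G(S)=G(S')$.
The groups that occur are exactly the subgroups generated by two, possibly equal, half twists.
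\end{theorem}

Behind these results is a theorem on mapping class groups.
For Dehn twists, a block means a tuple of twists of the same sign along pairwise disjoint and pairwise non-isotopic essential curves.

\begin{theorem}\label{thm:mcg}
Let $\Sigma$ be a closed oriented surface of genus at least two.
Suppose that a tuple of Dehn twists in $\Mod(\Sigma)$ has product $1$ and is a concatenation, in any order, of two positive and two negative blocks, some of which may be empty.
Then it is slide (Hurwitz) equivalent to a tuple of the form $(g_1,g_1^{-1},\dots,g_k,g_k^{-1})$.
\end{theorem}

The closest earlier results concern genus one and 3-braids.
Degtyarev and Salepci \cite{DS} and Orevkov \cite{Orevkov} studied factorizations into two twists there, and Zhang \cite{Zhang} studied achiral torus fibrations.
Factorizations into two positive twists need not be unique up to slides \cite{Orevkov}.
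Hence Theorem~\ref{thm:mcg} cannot be proved by comparing the positive half of the relation with the negative half, and slides that mix the signs are essential.

Our proof writes the relation as an equality of two mapping classes that are pseudo-Anosov on subsurfaces.
This places all four blocks on one flat surface, where they become vectors in $\R^2$ satisfying
\[
x^2=y^2+z^2+xyz
\]
for three of their determinants $x,y,z$.
The flat surfaces come from Thurston's construction \cite{Thurston}; see \cite{Veech,Leininger} for their affine groups.
The descent on the equation is modeled on Markov's, as used for surface group representations by Bowditch \cite{Bowditch}.

Finally, a short independent argument settles the conjecture posed in \cite{Y25}, where it was checked by computer for $p\leq 2000$.

\begin{proposition}\label{prop:fiber}
No non-trivial 2-plat 2-knot is fibered.
\end{proposition}

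We do not determine when two normal forms in Theorem~\ref{thm:3plat} give equivalent 2-knots.
Also, the 2-twist-spun trefoil has a plat form with six branch points, so ``four'' in Theorem~\ref{thm:char} cannot be replaced by ``six''.
The following remains open.

\begin{question}
Is there a non-ribbon plat closure of depth five?
Is there a constant $d$ such that every orientable surface-link is a plat closure of depth at most $d$?
\end{question}

Section~\ref{sec:pre} collects the facts we need on braid systems, 1-handles and flat structures.
Section~\ref{sec:rel} proves Theorem~\ref{thm:mcg}.
Section~\ref{sec:ribbon} proves Theorems~\ref{thm:depth}, \ref{thm:char} and~\ref{thm:class}, and Section~\ref{sec:fiber} proves Proposition~\ref{prop:fiber}.

\section{Braid systems, ribbon surface-links and flat structures}\label{sec:pre}

\subsection{Slide equivalence}
A \textit{slide} on a tuple of elements of a group replaces two consecutive entries $(g,h)$ by $(ghg^{-1},g)$ or by $(h,h^{-1}gh)$.
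Slides preserve the product of the tuple and the subgroup that it generates.
We say that a tuple \textit{cancels} if it is slide equivalent to one of the form $(g_1,g_1^{-1},\dots,g_k,g_k^{-1})$.
The following operations are compositions of slides.
\begin{enumerate}
\item[(S1)] Exchange two consecutive entries that commute.
\item[(S2)] Replace consecutive subtuples $(P,Q)$, with products $p$ and $q$, by $(pQp^{-1},P)$ or by $(Q,q^{-1}Pq)$.
\end{enumerate}
By (S2), a consecutive subtuple with product $1$ can be moved to any position without changing any entry.
Moreover, a conjugate of a block is a block of the same sign.
Hence blocks can be slid as if they were single entries, and their signs can be put in any order.

For a set $A$ of disjoint arcs or curves, $A^+$ and $A^-$ denote the positive and the negative block along $A$.
The order inside a block is irrelevant by (S1), and the tuples $(A^+,A^-)$ and $(A^-,A^+)$ cancel.

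\subsection{Plat closures and 1-handles}
Fix a set $X_n$ of $n$ interior points of a disk $D^2_1$, and regard $B_n$ as the mapping class group of $(D^2_1,X_n)$.
An \textit{arc} is a simple arc that joins two points of $X_n$ and misses the others.
The positive half twist along an arc $a$ is denoted by $h_a$.

A \textit{2-dimensional $n$-braid} is a surface $S\subset D^2_1\times D^2_2$ with boundary $X_n\times\partial D^2_2$ whose projection to $D^2_2$ is a simple branched covering of degree $n$.
Equivalence means fiber-preserving isotopy relative to the boundary.
The monodromies around the branch values, taken along a Hurwitz arc system, form a braid system of $S$.

\begin{theorem}[{see \cite{K02}}]\label{thm:systems}
Taking braid systems gives a bijection from the equivalence classes of 2-dimensional $n$-braids to the slide equivalence classes of tuples of elements $h_a^{\pm1}\in B_n$ with product $1$.
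\end{theorem}

Thus $S$ is ribbon if and only if its braid systems cancel.
The exponent sum $B_n\to\Z$ shows that a braid system has equally many positive and negative entries.

Let $w=w_1\cup\dots\cup w_n$ be a union of disjoint segments in $D^2_1$ with $\partial w=X_{2n}$.
The plat closure of a 2-dimensional $2n$-braid $S$ is $\tilde S=S\cup(w\times\partial D^2_2)$.
If $S$ has $r$ branch points, then $\chi(\tilde S)=2n-r$.
For the trivial braid $X_{2n}\times D^2_2$, the plat closure is the trivial 2-link bounding the 3-balls $w_i\times D^2_2$.
We orient the sheets $\{x\}\times D^2_2$ by the orientation of $D^2_2$.
Note that the two sheets in the sphere $\partial(w_i\times D^2_2)$ induce opposite orientations on it.

\begin{lemma}[{cf.\ \cite{K92,K02}}]\label{lem:handles}
Let $S$ be a 2-dimensional $2n$-braid with braid system $(h_{a_1},h_{a_1}^{-1},\dots,h_{a_k},h_{a_k}^{-1})$.
Then $\tilde S$ is obtained from $\partial(w\times D^2_2)$ by surgery along 1-handles with cores $a_j\times\{y_j\}$, where $y_1,\dots,y_k$ are distinct interior points of $D^2_2$.
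Each handle is compatible with the orientations of the two sheets that it joins.
In particular, $\tilde S$ is ribbon.
\end{lemma}

\begin{proof}
Take disjoint disks $\Delta_j\subset D^2_2$ around the points $y_j$, and disk neighborhoods $N_j$ of the arcs $a_j$.
In $N_j\times\Delta_j$, replace the two sheets of the trivial braid by the 2-dimensional 2-braid with system $(\sigma_1,\sigma_1^{-1})$.
This 2-braid is the standard annulus, so the replacement is surgery along a compatible 1-handle with core $a_j\times\{y_j\}$.
The resulting braid is a product outside the disks $\Delta_j$, so it has the given braid system.
By Theorem~\ref{thm:systems}, it is equivalent to $S$.
\end{proof}

We also use the classification of 1-handles \cite{Boyle,K14}, in the following form.
Orient a trivial 2-link, and choose disjoint 3-balls bounded by its components.
The result of surgery along disjoint 1-handles is determined by the following data for each handle:
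\begin{enumerate}
\item[(H1)] the spheres containing its feet, and the sequence of signed intersections of its core with the balls;
\item[(H2)] whether it is compatible with the orientation.
\end{enumerate}
Indeed, (H1) determines the homotopy class of the core, and this class contains two handles, distinguished by (H2).

\subsection{Multitwists and flat structures}
Let $Y$ be a closed connected oriented surface minus finitely many points, with $\chi(Y)<0$.
A \textit{multicurve} $M$ is a set of isotopy classes of essential, non-peripheral simple closed curves that can be realized disjointly.
The product of the positive Dehn twists along its elements is denoted by $T_M$.

A \textit{flat structure} on $Y$ is the half-translation structure of a quadratic differential with at most simple poles at the punctures.
An affine homeomorphism has a derivative, well defined up to sign.
Let $\omega$ be the area form of $\R^2$, and for $v\in\R^2$ define $t_v\in SL_2(\R)$ by
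\[
t_v(u)=u+\omega(v,u)\,v .
\]
Then $t_{-v}=t_v$, and a direct calculation gives
\begin{equation}\label{eq:trace}
\tr(t_ut_v)=2-\omega(u,v)^2,\qquad \tr(t_ut_v^{-1})=2+\omega(u,v)^2 .
\end{equation}

\begin{definition}
A multicurve $M$ is \textit{straight} if $Y$ decomposes into parallel flat cylinders of equal modulus whose cores represent the elements of $M$, each exactly once.
Its \textit{vector} $v(M)$, defined up to sign, is parallel to the cores, and its squared length is the circumference of a cylinder divided by the height.
\end{definition}

We fix the sign of $\omega$ so that (F1) below holds for positive twists.
\begin{enumerate}
\item[(F1)] Shearing each cylinder gives an affine representative $\varphi_M$ of $T_M$, with derivative $t_{v(M)}$.
\item[(F2)] An orientation-preserving affine homeomorphism between flat surfaces carries straight multicurves to straight ones, and it conjugates the corresponding maps $\varphi_M$. In particular, if $M$ and $N$ are straight, then $T_N^{\pm1}(M)$ is straight with vector $t_{v(N)}^{\pm1}v(M)$.
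\item[(F3)] If $v(M)$ and $v(N)$ are parallel, then $M=N$. Indeed, both are the set of classes of non-singular closed leaves in this direction.
\end{enumerate}

We need three standard facts about pseudo-Anosov maps.

\begin{theorem}\label{thm:facts}
\begin{enumerate}
\item[(a)] \textup{(Thurston \cite{Thurston}; \cite[Section 14.1]{FM}.)}
If multicurves $A$ and $B$ fill $Y$, then there is a flat structure in which they are straight with non-parallel vectors.
On any flat surface, an affine self-homeomorphism with hyperbolic derivative is pseudo-Anosov.
Its invariant measured foliations are the linear foliations in the eigendirections, and its dilatation is the spectral radius of the derivative.
\item[(b)] \textup{(\cite[Expos\'e 12]{FLP}; see also \cite{Bers}.)}
Two isotopic pseudo-Anosov homeomorphisms are conjugate by a homeomorphism isotopic to the identity.
The conjugacy matches their invariant foliations and multiplies the transverse measures by constants.
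\item[(c)] \textup{(Arnoux--Yoccoz and Ivanov; \cite[Theorem 14.9]{FM}.)}
Only finitely many dilatations of pseudo-Anosov homeomorphisms of $Y$ lie below any given bound.
\end{enumerate}
\end{theorem}

\section{Relations among four multitwists}\label{sec:rel}

In this section, we prove Theorem~\ref{thm:mcg}.
We first treat relations whose curves fill the surface, and then reduce the general case to this one.

\subsection{A common flat structure}

\begin{lemma}\label{lem:common}
Suppose that each of the pairs of multicurves $(A,B)$ and $(C,D)$ fills $Y$, and that $T_AT_B^{-1}=T_CT_D^{-1}$ in $\Mod(Y)$.
Then there is a flat structure in which $A,B,C,D$ are all straight, and their vectors $a,b,c,d$ satisfy
\[
t_at_b^{-1}=t_ct_d^{-1}\quad\text{in } SL_2(\R).
\]
\end{lemma}

\begin{proof}
Let $q$ and $q'$ be the flat structures given by Theorem~\ref{thm:facts}(a) for $(A,B)$ and $(C,D)$.
By \eqref{eq:trace}, the $q$-affine map $\varphi=\varphi_A\varphi_B^{-1}$ and the $q'$-affine map $\varphi'=\varphi_C\varphi_D^{-1}$ have hyperbolic derivatives.
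Hence they are pseudo-Anosov, and they are isotopic by assumption.

By Theorem~\ref{thm:facts}(b), we have $\varphi=h\varphi'h^{-1}$ for some $h$ isotopic to the identity.
The transverse measures of the two invariant foliations give affine coordinates for each flat structure, and $h$ multiplies these measures by constants.
Hence $h\colon(Y,q')\to(Y,q)$ is affine.

By (F2), $C=h(C)$ and $D=h(D)$ are straight for $q$, and $\varphi$ is the product of the corresponding $q$-affine twists.
Taking derivatives gives $t_at_b^{-1}=\pm t_ct_d^{-1}$.
Both products have positive trace by \eqref{eq:trace}, so the sign is $+$.
\end{proof}

\subsection{The descent}
Fix a flat structure on $Y$.
A quadruple of blocks $(M_1^{\varepsilon_1},\dots,M_4^{\varepsilon_4})$ is called \textit{balanced} if the $M_i$ are straight, exactly two of the signs $\varepsilon_i$ are positive, and
\[
t_{v(M_1)}^{\varepsilon_1}\,t_{v(M_2)}^{\varepsilon_2}\,t_{v(M_3)}^{\varepsilon_3}\,t_{v(M_4)}^{\varepsilon_4}=I .
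\]
By (F2), a slide of blocks induces the same slide on these four matrices.
Hence it carries balanced quadruples to balanced quadruples.

\begin{proposition}\label{prop:descent}
Every balanced quadruple can be changed by slides of blocks into one of the form $(M^-,M^+,N^+,N^-)$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the set of quadruples of the form $(C^-,A^+,B^+,D^-)$ that can be obtained from the given one by slides of blocks.
It is non-empty by (S2).
For an element of $\mathcal O$ with vectors $a,b,c,d$, we have
\begin{equation}\label{eq:rel}
t_at_b=t_ct_d .
\end{equation}
Put
\[
x=\omega(a,b),\qquad y=\omega(a,c),\qquad z=\omega(b,c).
\]
The numbers $|x|$, $|y|$, $|z|$ and $xyz$ do not depend on the signs chosen for the vectors.

\smallskip
\noindent\textit{Step 1: the equation.}
For every $u\in\R^2$, expanding the definition gives
\[
\omega(t_at_bu,u)=\omega(a,u)^2+\omega(b,u)^2+\omega(a,b)\,\omega(a,u)\,\omega(b,u).
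\]
At $u=c$, the right-hand side is $y^2+z^2+xyz$.
The same formula for the pair $(c,d)$ gives $\omega(t_ct_dc,c)=\omega(c,d)^2$.
Taking traces in \eqref{eq:rel} gives $\omega(c,d)^2=x^2$.
Therefore
\begin{equation}\label{eq:markov}
x^2=y^2+z^2+xyz .
\end{equation}

\smallskip
\noindent\textit{Step 2: three moves.}
The following moves preserve $\mathcal O$.
\begin{enumerate}
\item[(M1)] Replace $(A,B)$ by $(T_A(B),A)$. Since $t_ab=b+xa$, the triple $(x,y,z)$ becomes $(-x,\,z+xy,\,y)$.
\item[(M2)] Replace $(A,B)$ by $(B,T_B^{-1}(A))$. Since $t_b^{-1}a=a+xb$, the triple becomes $(-x,\,z,\,y+xz)$.
\item[(M3)] Slide twice in the first two positions:
\[
(C^-,A^+)\longmapsto(A_1^+,C^-)\longmapsto(C_1^-,A_1^+),\qquad A_1=T_C^{-1}(A),\quad C_1=T_{A_1}(C).
\]
Since $t_c^{-1}a=a+yc$, the number $x$ becomes $x-yz$.
\end{enumerate}

\smallskip
\noindent\textit{Step 3: a minimal element.}
Suppose that straight multicurves $M,N$ have vectors $u,v$ with $\omega(u,v)\neq0$.
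By \eqref{eq:trace} and Theorem~\ref{thm:facts}(a), $\varphi_M\varphi_N^{-1}$ is pseudo-Anosov, and its dilatation $\lambda$ satisfies $\lambda+\lambda^{-1}=2+\omega(u,v)^2$.
By Theorem~\ref{thm:facts}(c), the numbers $|\omega(u,v)|$ take only finitely many values below any bound.
Hence we can choose an element of $\mathcal O$ that minimizes the pair $(|x|,\,y^2+z^2)$ lexicographically.
We claim that $xyz=0$ for this element.

Suppose that $xyz>0$.
By \eqref{eq:markov},
\[
0<y^2+z^2=x(x-yz)<x^2 .
\]
Thus $|x-yz|<|x|$, and (M3) contradicts minimality.

Suppose that $xyz<0$ and $|z|\geq|y|$.
Put $z'=z+xy$.
Then $zz'=z^2+xyz<z^2$.
By \eqref{eq:markov}, we also have $zz'=x^2-y^2>-z^2$.
Thus $|z'|<|z|$, and (M1) contradicts minimality.
If $xyz<0$ and $|y|\geq|z|$, the same argument applies to $y+xz$ and (M2).
This proves the claim.

\smallskip
\noindent\textit{Step 4: cancellation.}
If $x=0$, then $y=z=0$ by \eqref{eq:markov}.
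If $z=0$, then $y=0$ after applying (M2).
Hence some element of $\mathcal O$ has $y=0$.
For this element, $a$ and $c$ are parallel, so $C=A$ by (F3).
Now \eqref{eq:rel} reads $t_at_b=t_ct_d$ with $t_a=t_c$, so $t_b=t_d$.
Thus $b$ and $d$ are parallel, and $D=B$ by (F3).
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:mcg}]
By (S2), we may assume that the tuple is $s=(A^+,B^-,D^+,C^-)$.
Put
\[
f=T_AT_B^{-1}=T_CT_D^{-1}.
\]
Realize all curves as geodesics of a hyperbolic metric on $\Sigma$.

Let $A_0\subset A$ consist of the curves that cross no curve of $B$, and let $B_0\subset B$ consist of those that cross no curve of $A$.
The union of the remaining curves of $A$ and $B$ has connected components $A_j\cup B_j$, for $j=1,\dots,l$.
Let $\Sigma_j$ be a regular neighborhood of $A_j\cup B_j$ together with the complementary regions of this neighborhood that are disks.
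The subsurfaces $\Sigma_j$ are essential, pairwise disjoint, and disjoint from $A_0\cup B_0$.
The pair $(A_j,B_j)$ fills the interior $Y_j$ of $\Sigma_j$, which we regard as a punctured surface.

By Theorem~\ref{thm:facts}(a), $f$ restricts to the pseudo-Anosov class $T_{A_j}T_{B_j}^{-1}$ on $Y_j$.
Outside the $\Sigma_j$, it is a product of twists along disjoint curves.
Hence the $Y_j$ are exactly the pseudo-Anosov components of the Nielsen--Thurston decomposition of $f$.
These components, and the restrictions of $f$ to them, depend only on $f$ (\cite{BLM}; \cite[Chapter 13]{FM}).
Applying the same construction to $(C,D)$ therefore gives the same subsurfaces up to isotopy.
After renumbering, $(C_j,D_j)$ fills $Y_j$, the curves of $C_0\cup D_0$ can be isotoped off all $\Sigma_j$, and
\[
T_{A_j}T_{B_j}^{-1}=T_{C_j}T_{D_j}^{-1}\quad\text{in }\Mod(Y_j)\qquad(j=1,\dots,l).
\]

Twists with different indices $j\in\{0,1,\dots,l\}$ commute.
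By (S1), $s$ is slide equivalent to $(s_0,s_1,\dots,s_l)$, where $s_j=(A_j^+,B_j^-,D_j^+,C_j^-)$.

For $j\geq1$, Lemma~\ref{lem:common} gives a flat structure on $Y_j$ for which $s_j$ is balanced.
A slide of blocks replaces one multicurve by its image under the twist along another, and this has the same meaning in $Y_j$ and in $\Sigma$.
By Proposition~\ref{prop:descent}, $s_j$ cancels in $\Mod(\Sigma)$.
In particular, its product is $1$.

It follows that the product of $s_0$ is also $1$.
The curves of $A_0\cap B_0$ contribute cancelling pairs to $s_0$, because all twists along $A_0\cup B_0$ commute.
The same holds for $C_0\cap D_0$.
Move these pairs to the front.
What remains is $(A_*^+,B_*^-,D_*^+,C_*^-)$, where $A_*\sqcup B_*$ and $C_*\sqcup D_*$ are multicurves and $T_{A_*}T_{B_*}^{-1}=T_{C_*}T_{D_*}^{-1}$.
A multitwist determines its curves and their exponents \cite[Lemma 3.17]{FM}.
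Hence $A_*=C_*$ and $B_*=D_*$, and the remaining tuple cancels.
\end{proof}

\section{Ribbon 2-dimensional braids and their plat closures}\label{sec:ribbon}

To apply Theorem~\ref{thm:mcg} to braids, choose $g\geq1$ with $n\leq 2g+1$.
The double cover of the disk branched at $2g+1$ points has genus $g$ and one boundary component.
Let $\Sigma$ be its double.
Lifting braids to the cover and extending by the identity gives a homomorphism
\[
\iota\colon B_n\subset B_{2g+1}\longrightarrow\Mod(\Sigma).
\]
It is injective by the Birman--Hilden theorem and the injectivity of the inclusion homomorphism \cite[Theorems 9.2 and 3.18]{FM}.
It sends $h_a$ to the positive Dehn twist along the preimage of $a$, which is a non-separating curve.
Disjoint arcs have disjoint preimages, and these are non-isotopic because $\iota$ is injective.
Thus $\iota$ sends blocks to blocks.

\subsection{Braids of depth at most four}
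We need one lemma for the case in which the signs of the blocks are unevenly distributed.

\begin{lemma}\label{lem:veering}
Let $d_1,\dots,d_k$ be pairwise disjoint arcs.
If $h_{a_1}\cdots h_{a_r}=h_{d_1}\cdots h_{d_k}$ in $B_n$, then $(h_{a_1},\dots,h_{a_r})$ is a permutation of $(h_{d_1},\dots,h_{d_k})$.
\end{lemma}

\begin{proof}
Cut $D^2_1$ along disjoint properly embedded paths, missing $X_n$ and the $d_i$, so that each piece contains either one arc $d_i$ and no further marked point, or a single marked point.
Let $\gamma$ be one of these paths.

The isotopy classes, relative to the endpoints, of properly embedded paths with a given initial point are totally ordered by the relation ``lies to the right of''.
Positive half twists are right-veering, that is, $\delta\leq h_a(\delta)$ for every such path $\delta$ (\cite{HKM}, \cite{BG}).
Hence
\[
\gamma\leq h_{a_r}(\gamma)\leq h_{a_{r-1}}h_{a_r}(\gamma)\leq\dots\leq h_{a_1}\cdots h_{a_r}(\gamma)=\gamma ,
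\]
so every $h_{a_j}$ fixes $\gamma$.

Since this holds for all the cutting paths, $h_{a_j}$ lies in the product of the braid groups of the pieces.
This product is the free abelian group with basis $h_{d_1},\dots,h_{d_k}$.
The pure braid $h_{a_j}^2$ has exactly one non-zero linking number, and it equals $1$.
Hence $h_{a_j}$ is one of the basis elements.
Comparing the two products in this free abelian group finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Let $s$ be a braid system that is a concatenation of at most four blocks.

Suppose that there are at most two blocks of each sign.
Then $\iota(s)$ cancels by Theorem~\ref{thm:mcg}.
Since $\iota$ is injective, the same sequence of slides shows that $s$ cancels.

Otherwise, one of the signs occurs in at most one block.
Reversing a tuple and inverting its entries preserves the property of cancelling, so we may assume that this sign is negative.
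By (S2), we may assume that $s=(h_{a_1},\dots,h_{a_r},D^-)$, where $D$ is a possibly empty set of disjoint arcs.
By Lemma~\ref{lem:veering}, $s=(D^+,D^-)$, which cancels.
\end{proof}

\subsection{Plat forms of ribbon surface-links}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The plat closure of a braid of depth at most four is ribbon by Theorem~\ref{thm:depth} and Lemma~\ref{lem:handles}.

Conversely, let $F$ be obtained from a trivial 2-link by surgery along 1-handles.
We may assume that each sphere carries at most three feet.
Indeed, if a sphere carries more, we join a new small sphere to it by a short handle and slide two of its feet across this handle.
This does not change $F$, and repeating it achieves the bound.

Identify the trivial 2-link with $\partial(w\times D^2_2)$, where $w$ is a union of disjoint segments in $D^2_1$.
For each handle, draw an immersed path $\alpha$ in $D^2_1$ between endpoints of the segments that correspond to its feet.
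Choose $\alpha$ to cross the segments $w_i$ in the same order and with the same signs as the core crosses the balls $w_i\times D^2_2$.
This is possible because the complement of $w$ is connected.
Since each sphere has at most three feet, we can arrange that each endpoint of a segment is used at most twice.
We may also arrange that all other intersections of the paths are transverse double points lying off $w$.

A \textit{cut} replaces a short part of a path, away from the double points and from $w$, by a new segment.
The path is thereby divided into two paths, which end at the two endpoints of the new segment.
Cut every path so often that each resulting piece contains at most one of the following: a passage through a double point, or an original endpoint of the path.
Then every piece is an arc, and it meets at most one other piece.
Hence the pieces can be divided into two sets $A$ and $B$, each consisting of pairwise disjoint arcs.

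An isotopy of $D^2_1$ brings all the segments, old and new, to the standard position.
Let $S$ be the 2-dimensional braid with braid system
\[
(A^+,A^-,B^+,B^-).
\]
It has depth at most four.
By (S1) and Lemma~\ref{lem:handles}, $\tilde S$ is obtained from the spheres of all the segments by attaching one 1-handle along each piece.

No core passes through the ball of a new segment.
Hence the handles along the pieces of a path $\alpha$, together with the new balls between them, form a single 1-handle attached to the original 2-link.
Its core projects to $\alpha$, so it has the same data (H1) as the given handle.

It remains to match (H2).
Each handle along a piece is compatible with the orientations of the sheets, while the two sheets of a new sphere induce opposite orientations on that sphere.
Thus each cut switches the datum (H2) of the combined handle.
We make one additional cut on $\alpha$ if necessary, before choosing $A$ and $B$.
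Then all the data agree, and $\tilde S$ is equivalent to $F$.
\end{proof}

\subsection{Braids with four branch points}

\begin{lemma}\label{lem:pairs}
Let $x,y,x',y'\in B_n$ be positive half twists such that $\langle x,y\rangle=\langle x',y'\rangle=G$.
Then $(x',y')$ is simultaneously conjugate in $G$ to $(x,y)$ or to $(y,x)$.
\end{lemma}

\begin{proof}
Using $\iota$, write $x,y,x',y'$ as the Dehn twists along curves $a,b,a',b'$ in $\Sigma$.
Let $m$ be the geometric intersection number of $a$ and $b$.
The group $G$ is abelian if $m=0$, isomorphic to $B_3$ if $m=1$, and free on $x,y$ if $m\geq2$ (\cite{Ishida}; \cite[Section 3.5]{FM}).
These three cases are distinguished by $G$, so the pair $(a',b')$ falls into the same case.

If $m=0$, then the only positive Dehn twists in $G$ are $x$ and $y$.
Hence $\{x',y'\}=\{x,y\}$.

If $m=1$, then $G$ is the mapping class group of a one-holed torus $Z$ containing $a\cup b$.
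The twists $x',y'$ fix $\partial Z$ and are not central in $G$, so $a'$ and $b'$ can be isotoped into $Z$.
The group $G$ acts transitively on ordered pairs of curves in $Z$ that meet once, and the assertion follows.

Suppose that $m\geq2$.
The subsurface filled by $a\cup b$ has a flat structure made of $m$ unit squares, in which $a$ and $b$ are straight.
The derivative defines a homomorphism from the free group $G$ to $PSL_2(\R)$ with
\[
x\longmapsto\begin{pmatrix}1&m\\0&1\end{pmatrix},\qquad
y\longmapsto\begin{pmatrix}1&0\\-m&1\end{pmatrix}.
\]
By the ping-pong argument, it is faithful and discrete.
The quotient of the hyperbolic plane is a pair of pants whose ends correspond to $x$, $y$ and $xy$.
Hence every element of $G$ is hyperbolic or conjugate to a power of $x$, $y$ or $xy$.

Hyperbolic elements are pseudo-Anosov on the subsurface, so they are not Dehn twists.
Since $x'$ and $y'$ have exponent sum $1$ in $B_n$, each of them is conjugate in $G$ to $x$ or $y$.
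They form a basis of $G$.
After exchanging them if necessary, the automorphism $(x,y)\mapsto(x',y')$ therefore acts trivially on the abelianization.
By Nielsen's theorem on the free group of rank two, it is inner.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Equivalent braids have the same monodromy group by Theorem~\ref{thm:systems}.
By Theorem~\ref{thm:depth} and (S1), $S$ has a braid system $s=(x,x^{-1},y,y^{-1})$, where $x,y$ are positive half twists.
Every such tuple occurs, which proves the last assertion of the theorem.

The two pairs in $s$ can be exchanged by (S2).
We claim that $gsg^{-1}$ is slide equivalent to $s$ for every $g\in G(S)=\langle x,y\rangle$.
The elements $g$ with this property form a subgroup.
By (S2), $s$ is slide equivalent to
\[
(x,\;x^{-1}yx,\;x^{-1}y^{-1}x,\;x^{-1}),
\]
and moving the middle pair to the end gives $x^{-1}sx$.
So the subgroup contains $x$, and by symmetry it contains $y$.
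This proves the claim.

Now let $S'$ have the braid system $s'=(x',x'^{-1},y',y'^{-1})$, and suppose that $G(S')=G(S)$.
By Lemma~\ref{lem:pairs} and the claim, $s'$ is slide equivalent to $s$.
Hence $S$ and $S'$ are equivalent by Theorem~\ref{thm:systems}.
\end{proof}

\section{Non-fiberedness of 2-plat 2-knots}\label{sec:fiber}

We recall the following from \cite{Y25}.
A non-trivial oriented 2-plat 2-knot is a ribbon 2-knot $F(p,q)$ of 1-fusion, where $p>1$ is odd and $q$ is even and coprime to $p$.
Up to a unit, its Alexander polynomial is
\[
\Delta(t)=\sum_{i=0}^{p-1}(-1)^i\,t^{\,d(i)},\qquad d(i)=\sum_{k=1}^{i}\varepsilon_k,\qquad \varepsilon_k=(-1)^{\lfloor kq/p\rfloor}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:fiber}]
For $0<k<p$, the number $kq/p$ is not an integer, so $\lfloor (p-k)q/p\rfloor=q-1-\lfloor kq/p\rfloor$.
Since $q$ is even, we get $\varepsilon_{p-k}=-\varepsilon_k$.
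Hence $d(p-1)=0$, and
\[
d(p-1-i)=d(p-1)-\sum_{k=1}^{i}\varepsilon_{p-k}=d(i)\qquad(0\leq i\leq p-1).
\]

Since $d(i)\equiv i\pmod 2$, the coefficient of $t^e$ in $\Delta(t)$ is, up to sign, the number of $i$ with $d(i)=e$.
The involution $i\mapsto p-1-i$ has exactly one fixed point, so exactly one coefficient is odd.
The highest and the lowest terms of $\Delta(t)$ are distinct, because $d(0)=0$ and $d(1)=\pm1$.
Therefore one of them has an even coefficient.

The Alexander module of a ribbon 2-knot of 1-fusion is $\Z[t^{\pm1}]/(\Delta(t))$.
It is finitely generated as an abelian group only if both extreme coefficients of $\Delta(t)$ are $\pm1$.
For a fibered 2-knot, the Alexander module is the first homology of the compact fiber, which is finitely generated.
Hence $F(p,q)$ is not fibered.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} J. A. Baldwin and J. E. Grigsby, \textit{Categorified invariants and the braid group}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2801--2814.

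\bibitem{Bers} L. Bers, \textit{An extremal problem for quasiconformal mappings and a theorem by Thurston}, Acta Math. \textbf{141} (1978), 73--98.

\bibitem{BLM} J. S. Birman, A. Lubotzky and J. McCarthy, \textit{Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. \textbf{50} (1983), 1107--1120.

\bibitem{Bowditch} B. H. Bowditch, \textit{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. (3) \textbf{77} (1998), 697--736.

\bibitem{Boyle} J. Boyle, \textit{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988), 475--487.

\bibitem{Cochran} T. Cochran, \textit{Ribbon knots in $S^4$}, J. London Math. Soc. (2) \textbf{28} (1983), 563--576.

\bibitem{DS} A. Degtyarev and N. Salepci, \textit{Products of pairs of Dehn twists and maximal real Lefschetz fibrations}, arXiv:1110.4093.

\bibitem{FM} B. Farb and D. Margalit, \textit{A primer on mapping class groups}, Princeton Univ. Press, 2012.

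\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \textit{Thurston's work on surfaces}, Math. Notes 48, Princeton Univ. Press, 2012.

\bibitem{HKM} K. Honda, W. H. Kazez and G. Mati\'c, \textit{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007), 427--449.

\bibitem{Ishida} A. Ishida, \textit{The structure of subgroup of mapping class groups generated by two Dehn twists}, Proc. Japan Acad. Ser. A \textbf{72} (1996), 240--241.

\bibitem{K92} S. Kamada, \textit{Surfaces in $\R^4$ of braid index three are ribbon}, J. Knot Theory Ramifications \textbf{1} (1992), 137--160.

\bibitem{K02} S. Kamada, \textit{Braid and knot theory in dimension four}, Math. Surveys Monogr. 95, Amer. Math. Soc., 2002.

\bibitem{K14} S. Kamada, \textit{Cords and 1-handles attached to surface-knots}, Bol. Soc. Mat. Mex. \textbf{20} (2014), 595--609.

\bibitem{Leininger} C. J. Leininger, \textit{On groups generated by two positive multi-twists: Teichm\"uller curves and Lehmer's number}, Geom. Topol. \textbf{8} (2004), 1301--1359.

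\bibitem{NS10} T. Nagase and A. Shima, \textit{Any chart with at most one crossing is a ribbon chart}, Topology Appl. \textbf{157} (2010), 1703--1720.

\bibitem{NS12} T. Nagase and A. Shima, \textit{On charts with two crossings II}, Osaka J. Math. \textbf{49} (2012), 909--929.

\bibitem{Orevkov} S. Yu. Orevkov, \textit{On the Hurwitz action on quasipositive factorizations of 3-braids}, arXiv:1409.4726.

\bibitem{Schubert} H. Schubert, \textit{Knoten mit zwei Br\"ucken}, Math. Z. \textbf{65} (1956), 133--170.

\bibitem{Thurston} W. P. Thurston, \textit{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\bibitem{Veech} W. A. Veech, \textit{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. \textbf{97} (1989), 553--583.

\bibitem{Y21} J. Yasuda, \textit{A plat form presentation for surface-links}, arXiv:2105.08634.

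\bibitem{Y25} J. Yasuda, \textit{On the classification of 2-plat 2-knots}, arXiv:2506.15401.

\bibitem{Zhang} Y. Zhang, \textit{Classification of torus fibrations over $S^2$ up to fibre sum stabilisation}, arXiv:2304.09562.

\end{thebibliography}

\end{document}
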